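# Blocks of symmetric groups and their double covers in terms of $p$-local subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a block of a symmetric group, or a spin block of a double cover of a symmetric or alternating group, in odd characteristic $p$. We prove that $B$ is derived equivalent to an algebra whose module category has a filtration with $p$-local layers. There is one layer for each conjugacy class of maximal elementary abelian $B$-subgroups $E$. It is the Steinberg part of the Brauer correspondent of $B$ in the normalizer of $E$. For abelian defect groups this statement is Broué's conjecture. For arbitrary defect groups it lifts the inductive step of Alperin's weight conjecture to derived categories.

## 1. Introduction

### 1.1. Blocks and local subgroups

Let $\mathbb F$ be an algebraically closed field of odd characteristic $p=2\ell+1$. We study the blocks of the symmetric group $\mathfrak S_n$ and the spin blocks of the double covers $\tilde{\mathfrak S}_n$ and $\tilde{\mathfrak A}_n$. Our main result describes such a block, in any defect, in terms of blocks of normalizers of $p$-subgroups.

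Alperin's weight conjecture [Al] counts the simple modules of a block $p$-locally. It was verified for our groups in [AF, MO], and a general proof has been announced in [O]. For abelian defect groups, Broué's conjecture [Br] explains the count by a derived equivalence. The lack of such an explanation in non-abelian defect is pointed out in the introductions of [Tu] and [EK], and it motivated the study of RoCK blocks of arbitrary defect.

A block of $\mathfrak S_n$ is labeled by a $p$-core $\rho$ and a weight $d$ with $n=|\rho|+pd$. The superblocks $\mathcal B^{\rho,d}$ of the twisted group superalgebra $\mathcal T_n$ are labeled in the same way, with $\rho$ a $\bar p$-core. We assume that $d>0$. Then $\mathcal B^{\rho,d}$ is a block of $\tilde{\mathfrak S}_n$, and its even part is a block of $\tilde{\mathfrak A}_n$. Put
$$\kappa:=|\rho|-h(\rho)+d,$$
where $h(\rho)$ is the number of parts of $\rho$. We refer to $\mathfrak S_n$ as the *linear case* and to the double covers as the *spin case*.

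In each case there is a Brauer tree superalgebra $\mathsf A$, recalled in §3.1, and a generalized Schur superalgebra $T^{\mathsf A}(d,d)$. Write $\mathcal C_m$ for the Clifford superalgebra of rank $m$.

**Theorem (Chuang–Rouquier, Evseev–Kleshchev; Ebert–Lauda–Vera, Brundan–Kleshchev, Kleshchev).** *Forget the superstructures.*

1. *A weight $d$ block of $\mathfrak S_n$ is derived equivalent to $T^{\mathsf A}(d,d)$.*
2. *The block $\mathcal B^{\rho,d}$ is derived equivalent to $T^{\mathsf A}(d,d)\otimes\mathcal C_\kappa$, and $\mathcal B^{\rho,d}_{\bar0}$ is derived equivalent to $T^{\mathsf A}(d,d)\otimes\mathcal C_{\kappa+1}$.*

*In both cases $T^{\mathsf A}(d,d)$ is Morita equivalent to a RoCK block.*

Part (1) is [CR] together with [EK, Corollary B]. See [KM] for the identification of the Turner double with $T^{\mathsf A}(d,d)$. Part (2) is [ELV, BK] together with [K2, Theorem A].

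For $d\ge p$ this description is local only by analogy, since it involves no $p$-local subgroup. We give a description in terms of such subgroups.

Let $B=\mathbb FGf$ be one of the blocks above, with block idempotent $f$ and defect group $D$. Consider the elementary abelian subgroups of $G$ which are conjugate to subgroups of $D$. Up to conjugacy, the maximal ones are
$$E_{\mathbf d}=\prod_{i\ge0}(\mathbb F_p^{\,i+1})^{d_i},\qquad \mathbf d\in\mathcal D(d):=\Big\{(d_0,d_1,\dots)\ \Big|\ d_i\in\mathbb Z_{\ge0},\ \sum_i d_ip^i=d\Big\}.$$
Here each factor $\mathbb F_p^{\,i+1}$ acts regularly on its own set of letters. We list $\mathcal D(d)$ in decreasing lexicographic order.

For $E=E_{\mathbf d}$, let $B_E:=\mathbb FN_G(E)\,\mathrm{Br}_E(f)$ be the Brauer correspondent of $B$ in $N_G(E)$. The normalizer contains the subgroup
$$L_E=\prod_{i\ge0}SL_{i+1}(p)^{d_i}.$$
It maps isomorphically onto the subgroup of $N_G(E)/C_G(E)$ generated by the transvections of $E$. Call a $B_E$-module *Steinberg* if its restriction to $L_E$ is a multiple of the Steinberg module. These are the modules over a quotient algebra $\mathrm{St}(B_E)$ of $B_E$, see §5.3.

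**Theorem A.** *Let $B$ be a block of $\mathfrak S_n$, or a spin block of $\tilde{\mathfrak S}_n$ or $\tilde{\mathfrak A}_n$, of weight $d>0$. Let $E^1,\dots,E^t$ be the subgroups $E_{\mathbf d}$ in the order above. Then $B$ is derived equivalent to an algebra $\Lambda$ with a chain of Serre subcategories*
$$\operatorname{mod}\Lambda=\mathcal S_1\supset\mathcal S_2\supset\dots\supset\mathcal S_{t+1}=0$$
*such that $\mathcal S_k/\mathcal S_{k+1}$ is equivalent to $\operatorname{mod}\mathrm{St}(B_{E^k})$ for $k=1,\dots,t$.*

The subgroup $E^1$ is generated by $d$ disjoint $p$-cycles, and $L_{E^1}=1$. So the first layer is the module category of the whole Brauer correspondent $B_{E^1}$. If $D$ is abelian then $t=1$ and $E^1=D$, and Theorem A is Broué's conjecture for $B$.

The first non-abelian case is $d=p$, where there are two layers. For $G=\mathfrak S_n$, the first is the module category of $(C_p\rtimes C_{p-1})\wr\mathfrak S_p$. The second is generated by the $p-1$ Steinberg modules of $AGL_2(p)$.

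Counting simple modules in Theorem A gives
$$|\operatorname{Irr}B|=\sum_{k=1}^t|\operatorname{Irr}\mathrm{St}(B_{E^k})|.\tag{1.1}$$
This is the inductive step of Alperin's weight conjecture for $B$, see §6.2. One cannot replace the filtration by a recollement of derived module categories, because blocks are derived simple [LY].

### 1.2. Generalized Schur algebras

We prove Theorem A by computing both sides. Let $J$ be the vertex set of the quiver of $\mathsf A$, and write $W_m(R)=R\wr_{\mathtt s}\mathfrak S_m$ for the wreath superproduct. For a superalgebra $R$ and $\mathbf d\in\mathcal D(d)$, set
$$\mathcal L_{\mathbf d}(R):=W_{d_0}(R)\otimes\bigotimes_{i\ge1}W_{d_i}(\mathbb F^J).$$

The global computation works for any *positive* superalgebra $A$ with idempotents indexed by $J$, see §3.2. Filtrations and presilting complexes are defined in §§2.3–2.4.

**Theorem B.** *Let $A$ be a positive superalgebra, $X$ a tilting complex of $A$-supermodules, and $n\ge d$. There is a presilting complex $U$ which generates the perfect complexes over $T^A(n,d)$, such that $\operatorname{End}(U)$ has a filtration with layers $\mathcal L_{\mathbf d}(\operatorname{End}X)$, $\mathbf d\in\mathcal D(d)$. If $T^A(n,d)$ is a symmetric algebra then $U$ is a tilting complex.*

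The local computation involves a Brauer star superalgebra $\mathsf N$, defined in §3.1. We write $\sim$ for Morita superequivalence.

**Theorem C.** *Let $E=E_{\mathbf d}$. Then $\mathrm{St}(B_E)\sim\mathcal L_{\mathbf d}(\mathsf N)$ for $G=\mathfrak S_n$, and $\mathrm{St}(B_E)\sim\mathcal L_{\mathbf d}(\mathsf N)\otimes\mathcal C_\kappa$ for $G=\tilde{\mathfrak S}_n$.*

The proofs have the following steps.

1. The quotient of $T^A(n,b)$ by the weights having an entry $1$ is a Frobenius twist of a classical Schur algebra (Lemma 3.5). This uses the absence of divided powers in positive degrees.
2. Modules over this quotient satisfy a Künneth formula (Lemma 3.6).
3. We filter the perfect complexes by thick subcategories and use (2) to compute morphisms in the Verdier quotients (Proposition 4.1).
4. We tilt in each Verdier quotient separately and glue the results by silting reduction (§4.2).
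5. For $m\ge2$, the Steinberg modules of $AGL_m(p)$ have no extensions between them (Lemma 5.2). This makes the local layers agree with the global ones.

Several ingredients come from earlier work. For classical Schur algebras, the filtration by $p$-adic types goes back to Kuhn [Ku], and the Künneth formula to Touzé [To]. Tilting complexes for wreath products are due to Marcus [Ma], and the gluing theorem to Iyama and Yang [IY]. A wreath product was found as a truncation of a RoCK block in [CK, Tu, Ev, KL], and this accounts for the first layer. Turner [Tu] also related Schur algebra quotients of RoCK blocks to the Brauer morphism and to Steinberg's tensor product theorem. To our knowledge, the identification of the other layers with local categories, and the construction of one algebra $\Lambda$ realizing all of them, are new.

## 2. Preliminaries

### 2.1. General conventions

Algebras are finite dimensional over $\mathbb F$, apart from the integral forms in Section 3. Modules are finite dimensional right modules. We write $|R|$ for the algebra underlying a superalgebra $R$.

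For supermodules $M$ and $N$, $\operatorname{Hom}_R(M,N)$ is the superspace of all $|R|$-homomorphisms. The parity change functor is $\Pi$. The class $\operatorname{add}P$ consists of the direct summands of sums of copies of $P$ and $\Pi P$. The ideal of morphisms factoring through $\operatorname{add}P$ is denoted $[P]$. All tensor products follow the sign rule.

### 2.2. Morita superequivalence

We write $R\sim S$ if $S\cong\operatorname{End}_R(P)$ for a supermodule $P$ which is a projective generator for $|R|$. The generators $P\boxtimes R'$ and $P^{\boxtimes d}\otimes_{R^{\otimes d}}W_d(R)$ show that
$$R\sim S\quad\Longrightarrow\quad R\otimes R'\sim S\otimes R'\ \text{ and }\ W_d(R)\sim W_d(S).\tag{2.1}$$

The superalgebra $\mathcal C_m$ has odd anticommuting generators $c_1,\dots,c_m$ with $c_k^2=1$. We have $\mathcal C_m\otimes\mathcal C_{m'}\cong\mathcal C_{m+m'}$ and $\mathcal C_2\sim\mathbb F$. So, up to $\sim$, the superalgebra $\mathcal C_m$ depends only on the parity of $m$.

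**Lemma 2.2.** *If $R$ has an odd unit, then $R_{\bar0}$ is Morita equivalent to $|R\otimes\mathcal C_1|$.*

*Proof.* Truncation by the idempotent $e=(1+c_1)/2$ gives $R_{\bar0}$. An odd unit of $R$ conjugates $e$ to $1-e$, so $e$ generates the unit ideal. ∎

### 2.3. Filtrations

A *filtration of $R$ with layers $R_1,\dots,R_t$* is a sequence of projective supermodules $P_1,\dots,P_t$, whose sum is a generator, such that
$$\operatorname{End}_R(P_k)/[P_{<k}]\sim R_k,\qquad P_{<k}:=P_1\oplus\dots\oplus P_{k-1}.$$
Let $\mathcal S_k$ be the Serre subcategory of $|R|$-modules $M$ with $\operatorname{Hom}(P_{<k},M)=0$. Then $\operatorname{Hom}(P_k,-)$ induces an equivalence $\mathcal S_k/\mathcal S_{k+1}\simeq\operatorname{mod}|R_k|$. This is idempotent truncation for the quotient of $R$ by the trace ideal of $P_{<k}$.

The existence of a filtration with given layers is invariant under $\sim$, and zero layers may be omitted.

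**Lemma 2.3.** *Suppose that $R$ has a filtration with layers $R_1,\dots,R_t$.*

1. *$R\otimes R'$ has a filtration with layers $R_1\otimes R',\dots,R_t\otimes R'$.*
2. *If $R_k$ has a filtration, then $R$ has a filtration in which $R_k$ is replaced by the layers of $R_k$.*

*Proof.* For (1), use the supermodules $P_k\boxtimes R'$.

For (2), the category $(\operatorname{add}P_k)/[P_{<k}]$ is equivalent to the category of projective $R_k$-supermodules, because even idempotents lift along surjections of finite dimensional superalgebras. Lift the terms of the filtration of $R_k$ to $Q_1,\dots,Q_s\in\operatorname{add}P_k$. Each indecomposable summand of $P_k$ lies in $\operatorname{add}(P_{<k}\oplus Q_1\oplus\dots\oplus Q_s)$. So we may replace $P_k$ by the sequence $Q_1,\dots,Q_s$. ∎

### 2.4. Complexes

Let $\mathcal K(R)$ be the homotopy category of bounded complexes of projective supermodules, with even differentials and even morphisms. Thick subcategories are required to be stable under $\Pi$.

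In $\mathcal K(R)$ and its Verdier quotients, $\operatorname{Hom}(Y,Y')$ denotes the superspace whose even and odd parts are the morphisms $Y\to Y'$ and $Y\to\Pi Y'$. In $\mathcal K(R)$, this is the space of homotopy classes of maps between the underlying complexes.

An object $U$ is *presilting* if $\operatorname{Hom}(U,U[i])=0$ for $i>0$. It is *tilting* if this holds for all $i\ne0$ and $\operatorname{thick}U=\mathcal K(R)$.

**Lemma 2.4.** *Let $U\in\mathcal K(R)$ be presilting, and put $\mathcal Q=\mathcal K(R)/\operatorname{thick}U$. Let $Y\in\mathcal K(R)$ be presilting in $\mathcal Q$. Then there is $U'\in\mathcal K(R)$, isomorphic to $Y$ in $\mathcal Q$, such that $U\oplus U'$ is presilting and*
$$\operatorname{End}(U')/[U]\cong\operatorname{End}_{\mathcal Q}(Y).$$
*If $U\oplus Y$ is presilting, we may take $U'=Y$.*

*Proof.* Let $\mathcal Z$ consist of the objects $Z$ with $\operatorname{Hom}(Z,U[i])=0=\operatorname{Hom}(U,Z[i])$ for all $i>0$. The category $\mathcal K(R)$ is Hom-finite and its objects are bounded, so the conditions (P1) and (P2) of [IY] hold.

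By [IY, Theorem 3.1], the projection induces an equivalence $\mathcal Z/[U]\to\mathcal Q$. By [IY, §3], it also induces a bijection from the presilting subcategories containing $\operatorname{add}U$ to the presilting subcategories of $\mathcal Q$.

Let $\mathcal M$ correspond to $\operatorname{add}Y$. Then $\mathcal M\subseteq\mathcal Z$, and $\mathcal M$ is $\Pi$-stable by uniqueness. Choose $U'\in\mathcal M$ with image isomorphic to $Y$. The equivalence commutes with $\Pi$, so it gives the isomorphism of superalgebras. If $U\oplus Y$ is presilting, then $Y\in\mathcal Z$ already. ∎

**Lemma 2.5.** *Let $U$ be presilting with $\operatorname{thick}U=\mathcal K(R)$, and let $|R|$ be symmetric. Then $U$ is tilting, and $|R\otimes\mathcal C_m|$ is derived equivalent to $|\operatorname{End}(U)\otimes\mathcal C_m|$ for all $m\ge0$.*

*Proof.* Over a symmetric algebra, $\operatorname{Hom}(U,U[-i])$ is dual to $\operatorname{Hom}(U,U[i])$. So $U$ is tilting. Then $U\boxtimes\mathcal C_m$ is a tilting complex over $|R\otimes\mathcal C_m|$ with endomorphism algebra $|\operatorname{End}(U)\otimes\mathcal C_m|$. Apply Rickard's theorem [R1]. ∎

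## 3. Brauer tree superalgebras and generalized Schur algebras

### 3.1. The superalgebras $\mathsf A$ and $\mathsf N$

Let $J=\{0,\dots,p-2\}$ in the linear case and $J=\{0,\dots,\ell-1\}$ in the spin case. Take the quiver on $J$ with one arrow in each direction between consecutive vertices. In the spin case, add a loop $\mathsf u$ at $0$. All arrows are odd and have degree $1$.

The superalgebra $\mathsf A$ is the path algebra modulo the following relations: paths of length at least three vanish, paths of length two vanish unless they are closed, and closed paths of length two at the same vertex are equal. This is the zigzag algebra of [EK] in the linear case and the algebra $\mathsf A_\ell$ of [K2] in the spin case.

Let $\mathsf N$ be the path algebra of the oriented cycle on $J$, modulo all paths of length $p$. In the linear case all arrows are even. In the spin case exactly one arrow is odd.

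**Lemma 3.1.** *There is a tilting complex $X\in\mathcal K(\mathsf A)$ with $\operatorname{End}(X)\cong\mathsf N$.*

*Proof.* The algebra $|\mathsf A|$ is the Brauer tree algebra of a line with $|J|$ edges. Its exceptional vertex is the end of the edge $0$, with multiplicity $1$ in the linear case and $2$ in the spin case. Let
$$X_j=(e_0\mathsf A\to\Pi e_1\mathsf A\to\dots\to\Pi^je_j\mathsf A),$$
with $e_0\mathsf A$ in degree zero and differentials given by the arrows. By [R2, Theorem 4.2], $X=\bigoplus_jX_j$ is a tilting complex, and $|\operatorname{End}(X)|$ is the Brauer star algebra $|\mathsf N|$.

The radical of $\operatorname{End}(X)$ is a superideal, so the arrows can be chosen homogeneous. After applying $\Pi$ to some of the $X_j$, all arrows but possibly one are even. The last arrow then has the parity of the full cycle at $X_0$.

This cycle generates the radical of $\operatorname{End}(X_0)=e_0\mathsf Ae_0$. That radical is generated by an even path of length two in the linear case, and by the odd element $\mathsf u$ in the spin case. ∎

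### 3.2. The superalgebras $T^A(n,d)$

In Sections 3 and 4, $n$ is an arbitrary positive integer.

Call a graded $\mathbb Z$-superalgebra $A$ *positive* if it has a finite homogeneous basis of the following form. The basis consists of even orthogonal idempotents $e_j$ ($j\in J$) of degree zero with sum $1$, and of elements $\mathsf b=e_i\mathsf be_j$ of positive degree. We use the same letter for $\mathbb F\otimes A$. Our examples are $\mathsf A$ and $\mathbb F^J$.

Put $\xi^{\mathsf b}_{r,s}=\mathsf bE_{r,s}\in M_n(A)$ and $S_d=(M_n(A)^{\otimes d})^{\mathfrak S_d}$. For $y\in S_a$ and $z\in S_b$, let $y*z$ be the sum of the translates of $y\otimes z$ over $\mathfrak S_{a+b}/(\mathfrak S_a\times\mathfrak S_b)$. This product is associative and supercommutative. For even $\xi$, put $\xi^{(m)}=\xi^{\otimes m}$.

A *monomial* is a $*$-product of the form
$$\Big(\mathop{\ast}_{j,r,s}(\xi^{e_j}_{r,s})^{(m_{j,r,s})}\Big)*\xi^{\mathsf b_1}_{r_1,s_1}*\dots*\xi^{\mathsf b_k}_{r_k,s_k},\tag{3.2}$$
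where the $\mathsf b_i$ are basis elements of positive degree and no odd factor is repeated. The monomials in $S_d$, taken up to reordering, are the elements $\pm\eta^{\mathbf b}_{\mathbf r,\mathbf s}$ of [KM, §3]. They form a basis of a unital subalgebra of $S_d$ by [KM, Proposition 3.12]. Its extension of scalars to $\mathbb F$ is
$$T_d=T^A(n,d).$$

The degree zero part of $T_d$ is $S^J(n,d):=T^{\mathbb F^J}(n,d)$. It is dual to the degree $d$ part of the coordinate coalgebra of $\prod_{j\in J}M_n$. Note that $T_0=\mathbb F$ and $T_1=M_n(A)$.

The product $*$ preserves the span of the monomials. The inclusions $S_{a+b}\subseteq S_a\otimes S_b$ give superalgebra homomorphisms $\Delta:T_{a+b}\to T_a\otimes T_b$, see [KM]. The resulting coproduct is coassociative, supercocommutative and multiplicative for $*$. It satisfies $\Delta(\xi^{(m)})=\sum_i\xi^{(i)}\otimes\xi^{(m-i)}$.

Since the elements of $S_{a+b}$ are invariant, for $x\in T_{a+b}$, $y\in T_a$ and $z\in T_b$ we have
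$$(y*z)x=*\big((y\otimes z)\Delta(x)\big),\qquad x(y*z)=*\big(\Delta(x)(y\otimes z)\big).\tag{3.3}$$

### 3.3. Tensor products

If $M$ is a $T_a$-supermodule and $N$ is a $T_b$-supermodule, then $M\otimes N$ is a $T_{a+b}$-supermodule via $\Delta$. This tensor product is exact, associative and symmetric.

A *place* is a pair $(r,j)$ with $1\le r\le n$ and $j\in J$. A *weight* is a function $\lambda$ from places to $\mathbb Z_{\ge0}$, and $|\lambda|$ is the sum of its entries. We identify a place with its characteristic function. The elements
$$\xi_\lambda=\mathop{\ast}_{r,j}(\xi^{e_j}_{r,r})^{(\lambda(r,j))},\qquad|\lambda|=d,$$
are orthogonal idempotents in $T_d$ with sum $1$. We have
$$(M\otimes N)\xi_\lambda=\bigoplus_{\alpha+\beta=\lambda}M\xi_\alpha\otimes N\xi_\beta.$$

The *left place* of $\xi^{\mathsf b}_{r,s}$ is $(r,i)$, where $\mathsf b=e_i\mathsf b$. The projective supermodule $P_\lambda:=\xi_\lambda T_d$ is spanned by the monomials whose left places, counted with multiplicity, add up to $\lambda$. Put $V=\bigoplus_{j\in J}P_{(1,j)}$. It is a projective generator for $T_1$ with endomorphism superalgebra $A$.

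**Lemma 3.4.**

1. *If $\mu$ and $\nu$ have disjoint supports, then $*$ gives an isomorphism $P_\mu\otimes P_\nu\to P_{\mu+\nu}$.*
2. *Moving an entry of $\lambda$ from $(r,j)$ to an unused place $(r',j)$ does not change $P_\lambda$ up to isomorphism.*
3. *If $a+b\le n$, the tensor product of a projective $T_a$-supermodule and a projective $T_b$-supermodule is projective.*
4. *If $1\le b\le n$, then $\operatorname{add}(V\otimes T_{b-1})$ is the additive closure of the $P_\lambda$ with $|\lambda|=b$ and some entry of $\lambda$ equal to $1$.*

*Proof.* The map in (1) is a homomorphism by (3.3). A monomial in $P_{\mu+\nu}$ factors uniquely according to whether the left places lie in the support of $\mu$ or of $\nu$. So the map is a bijection on bases, up to signs.

By (1), it suffices to prove (2) for a weight with a single non-zero entry $m$. In that case left multiplication by $(\xi^{e_j}_{r',r})^{(m)}$ is an isomorphism, with inverse given by $(\xi^{e_j}_{r,r'})^{(m)}$.

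If $|\mu|+|\nu|\le n$, we can use (2) to make the supports of $\mu$ and $\nu$ disjoint. So (3) and (4) follow from (1). ∎

### 3.4. The Frobenius quotient

Let $I_b\subseteq T_b$ be the ideal generated by the $\xi_\lambda$ such that $\lambda$ has an entry $1$. Call a $T_b$-supermodule *$p$-divisible* if it is annihilated by $I_b$. The next lemma explains the name.

**Lemma 3.5.** *Let $b\le n$. Then $T_b/I_b\cong S^J(n,b/p)$ if $p$ divides $b$, and $T_b/I_b=0$ otherwise.*

*Proof.* We first show that $\xi^{\mathsf b}_{r,s}*y\in I_b$ for every basis element $\mathsf b=e_i\mathsf b$ of $A$ and every $y=\xi_\nu y\in T_{b-1}$.

Since $|\nu|<n$, there is $t$ with $\nu(t,i)=0$. The element $y'=\xi^{\mathsf b}_{t,s}*y$ lies in $P_{\nu+(t,i)}$, hence in $I_b$. Let $x=\xi^{e_i}_{r,t}*\xi_\nu$. In $T_1\otimes T_{b-1}$, the element $\Delta(x)$ is the sum of $\xi^{e_i}_{r,t}\otimes\xi_\nu$ and of terms with first factor $\xi^{e_k}_{u,u}$, where $\nu(u,k)>0$. These first factors annihilate $\xi^{\mathsf b}_{t,s}$. So (3.3) gives
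$$\xi^{\mathsf b}_{r,s}*y=xy'\in I_b.$$

It follows that $I_b$ contains every monomial (3.2) with $k>0$. Since $m\,\xi^{(m)}=\xi*\xi^{(m-1)}$, it also contains every monomial with some $m_{j,r,s}$ not divisible by $p$. If $p\nmid b$, these are all the monomials.

Let $b=pm$. Raising the matrix coordinates to the $p$th power is an injective homomorphism of coordinate coalgebras. Dualize it and precompose with the projection to degree zero. This gives a surjective homomorphism $T_b\to S^J(n,m)$.

Its kernel is spanned by the monomials in the previous paragraph, so the kernel lies in $I_b$. It also contains the generators of $I_b$. ∎

**Lemma 3.6.** *Let $a+b=a'+b'\le n$. Let $Q_1,\dots,Q_a$ be projective $T_1$-supermodules and $P$ a projective $T_b$-supermodule. Let $M_1,\dots,M_{a'}$ be $T_1$-supermodules and $N$ a $p$-divisible $T_{b'}$-supermodule. Put*
$$H=\operatorname{Hom}(Q_1\otimes\dots\otimes Q_a\otimes P,\ M_1\otimes\dots\otimes M_{a'}\otimes N).$$
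*If $a>a'$ then $H=0$. If $a=a'$, then tensor products of maps and permutations of factors give an isomorphism*
$$\bigoplus_{g\in\mathfrak S_a}\Big(\bigotimes_{k=1}^a\operatorname{Hom}(Q_k,M_{g(k)})\Big)\otimes\operatorname{Hom}(P,N)\xrightarrow{\ \sim\ }H.$$

*Proof.* By additivity and Lemma 3.4(2), we may assume that $P=P_\nu$ and $Q_k=P_{\pi_k}$, for distinct places $\pi_k$ outside the support of $\nu$. Let $\lambda=\pi_1+\dots+\pi_a+\nu$. By Lemma 3.4(1), evaluation at $\xi_{\pi_1}\otimes\dots\otimes\xi_{\pi_a}\otimes\xi_\nu$ identifies $H$ with
$$\bigoplus_{\alpha_1+\dots+\alpha_{a'}+\beta=\lambda}M_1\xi_{\alpha_1}\otimes\dots\otimes M_{a'}\xi_{\alpha_{a'}}\otimes N\xi_\beta.$$

We have $\beta(\pi_k)\le\lambda(\pi_k)=1$. Since $N$ is $p$-divisible, a non-zero summand has $\beta(\pi_k)=0$ for all $k$. So every $\pi_k$ occurs among the places $\alpha_1,\dots,\alpha_{a'}$.

This is impossible if $a>a'$. If $a=a'$, it forces $\beta=\nu$ and $\alpha_{g(k)}=\pi_k$ for a unique $g\in\mathfrak S_a$. The corresponding summand is the isomorphic image of the summand indexed by $g$ in the statement. ∎

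## 4. Tilting complexes for generalized Schur algebras

Throughout the section $d\le n$, and $X$ is a tilting complex for a positive superalgebra $A$. Put $A'=\operatorname{End}(X)$. Using $V$, we regard $X$ as a complex of projective $T_1$-supermodules.

### 4.1. The Verdier quotients

Let $\mathcal K=\mathcal K(T_d)$. For $0\le a\le d$, put
$$\mathcal K_a=\operatorname{thick}(V^{\otimes a}\otimes T_{d-a}),\qquad Y_a=X^{\otimes a}\otimes T_{d-a}.$$
By Lemma 3.4(3), we have $Y_a\in\mathcal K$ and
$$\mathcal K=\mathcal K_0\supseteq\mathcal K_1\supseteq\dots\supseteq\mathcal K_d\supseteq\mathcal K_{d+1}:=0.$$
Since $\operatorname{thick}X=\operatorname{thick}V$, replacing one tensor factor at a time gives $\operatorname{thick}Y_a=\mathcal K_a$.

**Proposition 4.1.** *Let $b=d-a$ and $\mathcal Q=\mathcal K/\mathcal K_{a+1}$. Then $Y_a$ is presilting in $\mathcal Q$, and*
$$\operatorname{End}_{\mathcal Q}(Y_a)\cong W_a(A')\otimes(T_b/I_b).$$

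*Proof.* We construct a complex
$$C=(\dots\to C^{-2}\to C^{-1}\to C^0),\qquad C^0=T_b.$$
Given $C^{-k}$, let $K^{-k}$ be the kernel of the differential on it. By Lemma 3.4(4), we can choose $C^{-k-1}\in\operatorname{add}(V\otimes T_{b-1})$ mapping onto $K^{-k}I_b$. If $b=0$, we take $C=T_0$. All cohomology of $C$ is $p$-divisible, and $H^0(C)=T_b/I_b$.

Put $Z=X^{\otimes a}\otimes C$. It is the union of the bounded subcomplexes $Z_m=X^{\otimes a}\otimes C^{\ge-m}$. We have $Z_0=Y_a$ and $Z_m/Z_0\in\mathcal K_{a+1}$. Below, morphisms into $Z$ are taken up to homotopy.

*Step 1: $\operatorname{Hom}(K,Z[i])=0$ for all $K\in\mathcal K_{a+1}$ and all $i$.*

We may assume that $b>0$ and $K=V^{\otimes(a+1)}\otimes T_{b-1}$. This supermodule is projective, so the space in question is $\operatorname{Hom}(K,H^i(Z))$. Now $H^*(Z)=H^*(X)^{\otimes a}\otimes H^*(C)$, and the first part of Lemma 3.6 applies.

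*Step 2: the inclusion $\iota:Y_a\to Z$ induces isomorphisms*
$$\phi:\operatorname{Hom}_{\mathcal Q}(Y_a,Y_a[i])\to\operatorname{Hom}(Y_a,Z[i]).$$

Write a morphism in $\mathcal Q$ as $gs^{-1}$, where $s:Y'\to Y_a$ has cone in $\mathcal K_{a+1}$. By Step 1, there is a unique class $\phi(gs^{-1})$ whose composite with $s$ is $\iota g$.

Every map or homotopy from a bounded complex to $Z[i]$ factors through some $Z_m[i]$. Also $Y_a\to Z_m$ is invertible in $\mathcal Q$. Hence $\phi$ is surjective. If $\iota g=0$, then $g$ becomes zero in some $Z_m[i]$, so $g=0$ in $\mathcal Q$. Hence $\phi$ is injective.

*Step 3: the natural chain map*
$$\bigoplus_{g\in\mathfrak S_a}\operatorname{Hom}^\bullet(X,X)^{\otimes a}\otimes\operatorname{Hom}^\bullet(T_b,C)\to\operatorname{Hom}^\bullet(Y_a,Z)\tag{4.2}$$
*is a quasi-isomorphism.*

Allow the $2a$ copies of $X$ to be different bounded complexes of projectives. Filtering each by its terms reduces us to the case where they are projective supermodules.

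In that case, both sides of (4.2) are obtained by applying exact functors to $C$. By Lemma 3.6, the natural transformation between these functors is an isomorphism on the cohomology modules of $C$. So (4.2) is a quasi-isomorphism.

*Step 4: conclusion.*

The cohomology of $\operatorname{Hom}^\bullet(X,X)$ is $A'$, in degree zero. Steps 2 and 3 therefore give
$$\operatorname{Hom}_{\mathcal Q}(Y_a,Y_a[i])\cong W_a(A')\otimes H^i(C)\tag{4.3}$$
as superspaces. This vanishes for $i>0$.

There is a superalgebra homomorphism $W_a(A')\otimes T_b\to\operatorname{End}_{\mathcal Q}(Y_a)$. Here $(A')^{\otimes a}$ acts factorwise, $\mathfrak S_a$ permutes the copies of $X$ with the Koszul signs, and $T_b$ acts on itself by left multiplication. Under (4.3), this homomorphism is the projection onto $W_a(A')\otimes(T_b/I_b)$. ∎

### 4.2. Gluing

**Proposition 4.4.** *There is a presilting complex $U$ with $\operatorname{thick}U=\mathcal K$ such that $\operatorname{End}(U)$ has a filtration with layers*
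$$W_{d-pm}(A')\otimes S^J(n,m),\qquad m=0,1,\dots,\lfloor d/p\rfloor.$$
*If $X=A$, then $T_d$ itself has such a filtration.*

*Proof.* We construct $U_d,U_{d-1},\dots,U_0$ in turn. Suppose that $U_{>a}:=\bigoplus_{c>a}U_c$ is presilting and generates $\mathcal K_{a+1}$.

By Proposition 4.1 and Lemma 2.4, there is $U_a$, isomorphic to $Y_a$ modulo $\mathcal K_{a+1}$, such that $U_{>a}\oplus U_a$ is presilting and
$$\operatorname{End}(U_a)/[U_{>a}]\cong W_a(A')\otimes(T_{d-a}/I_{d-a}).\tag{4.5}$$
The thick subcategory generated by $U_{>a}\oplus U_a$ is the one generated by $\mathcal K_{a+1}$ and $Y_a$. It is therefore $\mathcal K_a$, and the induction continues.

Put $U=\bigoplus_aU_a$. The projective $\operatorname{End}(U)$-supermodules $\operatorname{Hom}(U,U_a)$, for $a=d,\dots,0$, form a filtration with the layers (4.5). Now apply Lemma 3.5.

If $X=A$, all the $Y_a$ are projective supermodules, and we may take $U_a=Y_a$. Then $U$ is a projective generator, so $\operatorname{End}(U)\sim T_d$. ∎

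*Proof of Theorem B.* Apply the last statement of Proposition 4.4 to $A=\mathbb F^J$. By Lemma 2.3 and induction on $m$, the algebra $S^J(n,m)$ with $m\le n$ has a filtration with layers
$$\bigotimes_{i\ge0}W_{m_i}(\mathbb F^J),\qquad(m_0,m_1,\dots)\in\mathcal D(m).$$
Use this and Lemma 2.3 to refine the filtration of $\operatorname{End}(U)$ in Proposition 4.4. The resulting layers are the $\mathcal L_{\mathbf d}(A')$, in decreasing lexicographic order. The last assertion follows from Lemma 2.5. ∎

## 5. Local subgroups

From now on $n=|\rho|+pd$. In this section $G$ is $\mathfrak S_n$ or $\tilde{\mathfrak S}_n$.

### 5.1. Maximal elementary abelian subgroups

A $p$-subgroup of $\mathfrak S_n$ lifts uniquely to a $p$-subgroup of $\tilde{\mathfrak S}_n$, and we identify the two. The normalizer and centralizer of the lift are the preimages of those in $\mathfrak S_n$.

Let $G_\rho\le G$ be the symmetric group on the first $|\rho|$ letters, or its preimage. Let $f_\rho\in\mathbb FG_\rho$ be the identity of the weight zero block, or superblock, with core $\rho$. We use the following result of Puig [Pu] and Cabanes [Ca]: a Sylow $p$-subgroup $D$ of the symmetric group on the last $pd$ letters is a defect group of $B$, and $\mathrm{Br}_D(f)=f_\rho$.

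Let $F_m=\mathbb F_p^m$ act regularly on $p^m$ letters. Its normalizer in $\mathfrak S_{p^m}$ is $H_m:=AGL_m(p)$. We choose the orbits of $E_{\mathbf d}$ to be intervals of letters, with intervals of equal length identified by translation.

**Lemma 5.1.** *The $E_{\mathbf d}$ represent the conjugacy classes of subgroups which are maximal among the elementary abelian subgroups conjugate into $D$. For $E=E_{\mathbf d}$, we have $C_G(E)=G_\rho\times E$, $\mathrm{Br}_E(f)=f_\rho$, and*
$$N_{\mathfrak S_n}(E)=\mathfrak S_{|\rho|}\times H_{\mathbf d},\qquad H_{\mathbf d}:=\prod_{i\ge0}H_{i+1}\wr\mathfrak S_{d_i}.$$

*Proof.* A $p$-subgroup is conjugate into $D$ if and only if it moves at most $pd$ letters. An elementary abelian group lies in the product of the regular groups which it induces on its orbits. If it moves fewer than $pd$ letters, a disjoint $p$-cycle can be added. So every maximal one is conjugate to some $E_{\mathbf d}$, and the orbit lengths determine $\mathbf d$.

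The normalizer permutes the orbits, which gives the formula for it. Distinct non-trivial orbits have distinct kernels, and a regular abelian group is self-centralizing. This gives the centralizer, and also the maximality of $E_{\mathbf d}$.

Finally, we may assume that $E\le D$. The central idempotent $\mathrm{Br}_E(f)$ of $\mathbb F[G_\rho\times E]$ lies in $\mathbb FG_\rho$. Since $G_\rho\le C_G(D)\le C_G(E)$, it equals $\mathrm{Br}_D(f)$. ∎

### 5.2. Affine groups

For odd $p$, the group $SL_m(p)$ has trivial Schur multiplier and no subgroup of index two. So $SL_m(p)$, $ASL_m(p)=F_m\rtimes SL_m(p)$ and $L_E$ lift uniquely to the double covers.

Let $\epsilon_m\in\mathbb FSL_m(p)$ be the block idempotent of the Steinberg module $\mathrm{St}_m$. In particular, $\epsilon_1=1$.

**Lemma 5.2.** *Let $m\ge2$, and let $M$ be an $\mathbb FASL_m(p)$-module with $M\epsilon_m=M$. Then $F_m$ acts trivially on $M$.*

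*Proof.* Let $\mathfrak r$ be the augmentation ideal of $\mathbb FF_m$. Then $W=\mathfrak r/\mathfrak r^2$ is the natural module for $SL_m(p)$, and multiplication gives a surjection
$$(M/M\mathfrak r)\otimes W\to M\mathfrak r/M\mathfrak r^2.$$
Both $M/M\mathfrak r$ and $M\mathfrak r/M\mathfrak r^2$ are multiples of $\mathrm{St}_m$. Since $\mathfrak r$ is nilpotent, it suffices to show that $\operatorname{Hom}_{SL_m(p)}(\mathrm{St}_m\otimes W,\mathrm{St}_m)=0$.

Let $\mathsf T\le\mathsf B$ be the diagonal torus and the Borel subgroup of $SL_m(p)$. The module $\mathrm{St}_m$ embeds in the permutation module on the cosets of $\mathsf B$. Its restriction to $\mathsf B$ is $\operatorname{Ind}_{\mathsf T}^{\mathsf B}\mathbb F$. So the space above embeds in
$$\operatorname{Hom}_{\mathsf B}(\mathrm{St}_m\otimes W,\mathbb F)\cong\operatorname{Hom}_{\mathsf T}(W,\mathbb F).$$
This is zero, because $\mathsf T$ acts non-trivially on every coordinate line when $p$ is odd and $m\ge2$. ∎

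We now treat the linear and spin cases together. Let $H\le\mathfrak S_k$. In the linear case, put $\mathcal T[H]=\mathcal Y[H]=\mathbb FH$, concentrated in even parity. In the spin case, let $\mathcal T[H]\subseteq\mathcal T_k$ be spanned by the lifts of the elements of $H$, and put $\mathcal Y[H]=\mathcal C_k\rtimes H$.

The Sergeev isomorphism $\mathcal T_k\otimes\mathcal C_k\to\mathcal C_k\rtimes\mathfrak S_k$ is the identity on $\mathcal C_k$. It sends the generator $t_i$ of $\mathcal T_k$ to a fixed scalar multiple of $s_i(c_i-c_{i+1})$, see [K1, Lemma 13.2.3]. So in the spin case it restricts to
$$\mathcal T[H]\otimes\mathcal C_k\cong\mathcal Y[H].\tag{5.3}$$

In both cases, directly from the definition,
$$\mathcal Y[H\times H']=\mathcal Y[H]\otimes\mathcal Y[H'],\qquad\mathcal Y[H\wr\mathfrak S_a]=W_a(\mathcal Y[H]).\tag{5.4}$$
We regard $\epsilon_m\in\mathcal T[H_m]$ as an element of $\mathcal Y[H_m]$, using (5.3) in the spin case.

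**Lemma 5.5.** *We have $\mathcal Y[H_1]\sim\mathsf N$. For $m\ge2$, we have $\mathcal Y[H_m]/(1-\epsilon_m)\sim\mathbb F^J$.*

*Proof.* Let $\zeta$ generate $\mathbb F_p^\times$. Let $x\in\mathcal T[H_m]$ be $\operatorname{diag}(\zeta,1,\dots,1)$, or a lift of it. Then
$$\mathcal T[H_m]=\bigoplus_{k=0}^{p-2}\mathbb FASL_m(p)\,x^k,$$
and $x^{p-1}$ is a non-zero scalar. By uniqueness of lifts, $x$ normalizes $F_m$ and $SL_m(p)$. Hence it commutes with $\epsilon_m$.

The underlying permutation of $x$ has $p^{m-1}$ cycles of length $p-1$ and fixes the other letters. So $x$ is odd in the spin case.

*Suppose that $m\ge2$.* By Lemma 5.2, $\mathbb FASL_m(p)/(1-\epsilon_m)$ is a matrix algebra $\mathsf M$. So $\mathcal T[H_m]/(1-\epsilon_m)=\bigoplus_k\mathsf Mx^k$.

After multiplying $x$ by a unit of $\mathsf M$, we may assume that $x$ centralizes $\mathsf M$ and that $x^{p-1}=1$. The quotient is then
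$$\mathsf M\otimes\mathbb F[x]/(x^{p-1}-1).$$
The second factor is $\mathbb F^J$ in the linear case and $\mathbb F^J\otimes\mathcal C_1$ in the spin case. In the spin case, (5.3) adds a factor $\mathcal C_{p^m}$ of odd rank. This proves the second statement.

*Suppose that $m=1$.* Rescale $x$ so that $x^{p-1}=1$. Write $\mathbb FF_1=\mathbb F[y]/(y^p)$, with $y$ an eigenvector for conjugation by $x$. Its eigenvalue $\omega$ has order $p-1$. In the linear case, the idempotents of $\mathbb F[x]$ identify $\mathbb FH_1$ with $\mathsf N$.

In the spin case, $\mathcal Y[H_1]\sim R:=\mathcal T[H_1]\otimes\mathcal C_1$. Write $c=c_1$ and $\gamma=\sqrt{-1}\,xc$. Then $\gamma$ is even, $R$ has basis $\{y^k\gamma^ic^\varepsilon\}$, and
$$\gamma^{2\ell}=1,\qquad\gamma y=\omega y\gamma,\qquad c\gamma=-\gamma c,\qquad cy=yc.$$
For $i\in\mathbb Z/2\ell$, let $e_i\in\mathbb F[\gamma]$ be the primitive idempotent with $\gamma e_i=\omega^ie_i$. Then $ye_i=e_{i+1}y$ and $ce_i=e_{i+\ell}c$.

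Put $e=e_0+\dots+e_{\ell-1}$. Since $1=e+cec$, we have $R\sim eRe$. For each $0\le i<\ell$ and $0\le k<p$, exactly one of $y^ke_i$ and $cy^ke_i$ lies in $eRe$, and these elements form a basis of $eRe$.

They are the paths of length less than $p$ in the even arrows $ye_0,\dots,ye_{\ell-2}$ and the odd arrow $cye_{\ell-1}$. Longer paths vanish. Thus $eRe\cong\mathsf N$. ∎

### 5.3. The Steinberg quotient

Let $E=E_{\mathbf d}$, and let $\epsilon_E\in\mathbb FL_E$ be the block idempotent of the Steinberg module. We define
$$\mathrm{St}(B_E):=B_E/(1-\epsilon_E).$$
The Steinberg module is simple and projective. So the modules over this quotient are exactly the Steinberg $B_E$-modules of the introduction.

*Proof of Theorem C.* Put $B_0=\mathbb FG_\rho f_\rho$. By Lemma 5.1, $B_E=B_0\otimes\mathcal T[H_{\mathbf d}]$. In the linear case $B_0\sim\mathbb F$. In the spin case $B_0$ is a simple superalgebra, and $B_0\sim\mathcal C_{|\rho|-h(\rho)}$ by [K1, Theorem 22.3.1].

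By (5.4),
$$\mathcal Y[H_{\mathbf d}]=\bigotimes_{i\ge0}W_{d_i}(\mathcal Y[H_{i+1}]).$$
The Sergeev isomorphism is given by the same formula on each interval of letters. So $\epsilon_E$ corresponds to the tensor product of the idempotents $\epsilon_{i+1}$, one for each non-trivial orbit of $E$.

These idempotents commute. Hence $1-\epsilon_E$ generates the same ideal as the elements $1-\epsilon_{i+1}$ in the individual factors. Lemma 5.5 and (2.1) give
$$\mathcal Y[H_{\mathbf d}]/(1-\epsilon_E)\cong\bigotimes_{i\ge0}W_{d_i}\big(\mathcal Y[H_{i+1}]/(1-\epsilon_{i+1})\big)\sim\mathcal L_{\mathbf d}(\mathsf N).$$
This proves the linear case.

In the spin case, (5.3) now gives
$$\mathrm{St}(B_E)\otimes\mathcal C_{pd}\sim\mathcal L_{\mathbf d}(\mathsf N)\otimes\mathcal C_{|\rho|-h(\rho)}.$$
Tensor once more with $\mathcal C_{pd}$, and note that $|\rho|-h(\rho)+pd\equiv\kappa\pmod 2$. ∎

## 6. Blocks and local layers

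### 6.1. Proof of Theorem A

Let $T=T^{\mathsf A}(d,d)$. The algebra $|T|$ is Morita equivalent to a RoCK block, so it is symmetric. Apply Theorem B to the tilting complex $X$ of Lemma 3.1. We obtain a tilting complex $U$ over $T$ such that $\operatorname{End}(U)$ has a filtration with layers $\mathcal L_{\mathbf d}(\mathsf N)$.

Let $m=0$, $\kappa$ or $\kappa+1$ according as $G=\mathfrak S_n$, $\tilde{\mathfrak S}_n$ or $\tilde{\mathfrak A}_n$. Put
$$\Lambda:=|\operatorname{End}(U)\otimes\mathcal C_m|.$$
By the theorem quoted in §1.1 and Lemma 2.5, $B$ is derived equivalent to $\Lambda$. By Lemma 2.3(1) and §2.3, $\operatorname{mod}\Lambda$ has a chain of Serre subcategories with quotients
$$\operatorname{mod}|\mathcal L_{\mathbf d}(\mathsf N)\otimes\mathcal C_m|,\qquad\mathbf d\in\mathcal D(d).$$
For $G=\mathfrak S_n$ and $G=\tilde{\mathfrak S}_n$, Theorem C completes the proof.

Let $G=\tilde{\mathfrak A}_n$, and let $\tilde B=\mathcal B^{\rho,d}$. The blocks $B$ and $\tilde B$ have the same identity and the same defect group. The normalizer of $E=E_{\mathbf d}$ in $\tilde{\mathfrak S}_n$ contains an odd element $x$ commuting with $\epsilon_E$, as in the proof of Lemma 5.5. So the conjugacy class of $E$ does not split in $G$, and $\tilde B_E=B_E\oplus B_Ex$.

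It follows that $\mathrm{St}(B_E)=\mathrm{St}(\tilde B_E)_{\bar0}$. By Lemma 2.2 and Theorem C, this algebra is Morita equivalent to $|\mathcal L_{\mathbf d}(\mathsf N)\otimes\mathcal C_{\kappa+1}|$. ∎

### 6.2. Remarks

**Weights.** We explain the relation between (1.1) and Alperin's conjecture for $G=\mathfrak S_n$. By [AF], the $p$-subgroup $Q$ of a $B$-weight is a product of iterated wreath products $F_{m_1}\wr F_{m_2}\wr\cdots$. Its base group $E$ is conjugate to a unique $E_{\mathbf d}$ and is normal in $N_G(Q)$.

Passing to $N_G(E)/E$ matches the $B$-weights with base group $E$ with the weights of certain blocks of $N_G(E)/E$. These are the blocks which lie over $f_\rho$ and over the Steinberg module of $L_E$. Their simple modules are the simple $\mathrm{St}(B_E)$-modules. So weights satisfy the same recursion (1.1) as simple modules.

**RoCK blocks.** For a RoCK block, one can take $X=\mathsf A$ in Section 4. Then the module category of the block itself is filtered, with layers $\mathcal L_{\mathbf d}(\mathsf A)$, tensored with $\mathcal C_\kappa$ in the spin case. The tilting in §4.2 replaces $\mathsf A$ by the local algebra $\mathsf N$ in all layers at once.

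**What is not proved.** Theorem A relies on the theorem quoted in §1.1, so it is not a new proof of Broué's conjecture for these groups. It describes the layers of $\Lambda$ locally, but not the extensions between different layers. We do not show that the derived equivalence is splendid. We do not treat $p=2$ or the non-spin blocks of alternating groups, and we make no claim about arbitrary finite groups.
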